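\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\T}{{\mathbb T}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\I}{{\bf 1}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ph}{\varphi}

\begin{document}

\title{On the inverse problem for the pair connectedness\\ function of percolation and the\\ random connection model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that in independent bond percolation the probabilities of lying in the same cluster determine the probabilities of being adjacent. The first half of the paper treats general stationary marked vertex sets in $\R^d$, including all periodic graphs. Uniqueness holds below, at and above the percolation threshold, and comes with an explicit stability estimate. In the second half we construct, for a Poisson vertex set and any target function vanishing at infinity, the unique connection function that attains the target on its support and dominates it elsewhere. We also extend uniqueness to the random-cluster model.
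\end{abstract}

\begin{flushleft}
\textbf{Key words:} inverse Henderson problem, pair connectedness function, percolation, random connection model, realizability, random-cluster model
\newline
\textbf{MSC (2020):} Primary: 60K35, 60D05; Secondary: 60G55, 82B43
\end{flushleft}

\section{Introduction}\label{secintro}

Henderson argued in \cite{Hen74} that at a given density and temperature the pair potential of a fluid is determined by its pair correlation function. This principle underlies the construction of effective interactions from structural data. In percolation theory the role of the pair correlation function is played by the pair connectedness function \cite{CDF77}, which is also used to reconstruct random media \cite{JST09}. Whether this function determines the underlying model seems to have remained unanswered. Here we answer the question for independent edges, with no restriction on the density.

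Let us first describe the problem in a basic case. Take a Poisson process $\eta$ on $\R^d$ of known intensity $t>0$ and an even, integrable function $\ph\colon\R^d\to[0,1]$. Joining any two points $x,y$ independently with probability $\ph(y-x)$ produces the {\em random connection model} (RCM) $\cG_\ph(\eta)$; see \cite{MR96}. Its {\em pair connectedness function} is
\begin{align}\label{pair}
P_\ph(x):=\P\big(\text{$0$ and $x$ lie in the same cluster of $\cG_\ph(\eta\cup\{0,x\})$}\big).
\end{align}
Paths of every length contribute to \eqref{pair}, and beyond the subcritical phase $P_\ph$ is not integrable. Nevertheless we prove that $\ph\mapsto P_\ph$ is injective. If $\ph,\psi\le 1-\varepsilon$, then even
\begin{align}\label{lip}
\|\ph-\psi\|_2\le \varepsilon^{-1}\exp\Big(2t\int\ph\vee\psi\,dx\Big)\,\big\|(P_\ph-P_\psi)\I\{\ph\ne\psi\}\big\|_2 .
\end{align}
The constant does not deteriorate at the percolation threshold. Conversely, for every even $F\colon\R^d\to[0,1]$ vanishing at infinity we find exactly one $\ph$ such that
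\begin{align}\label{compl}
P_\ph\ge F\ \text{ a.e.},\qquad P_\ph=F\ \text{ a.e.\ on }\{\ph>0\}.
\end{align}
If $F$ is a pair connectedness function at all, then this $\ph$ realizes it.

Section \ref{secuni} contains uniqueness and stability in a much wider framework, where the vertices form an arbitrary stationary marked point process (Theorems \ref{tunique} and \ref{tstable}). This covers long-range and anisotropic percolation on lattices, as well as connection models built on Gibbs processes. Section \ref{secpoisson} specializes to Poisson processes. In Section \ref{secexist} we solve \eqref{compl} (Theorem \ref{texist}), give a simple criterion for exact realizability, and show that a natural iteration converges to the solution in every phase. Section \ref{secfk} proves uniqueness for the random-cluster model, for all $q>0$ on finite graphs and for all $q\ge1$ on $\Z^d$. We obtain existence only in the Poisson case, and our explicit criterion for realizability is only a sufficient one.

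A rigorous version of Henderson's theorem for Gibbs processes was given in \cite{FHJ19}; for existence results see \cite{CC84,Kor07}. These results exploit that the pair statistics are the natural statistics of an exponential family. Through the Potts model this applies to random-cluster weights $q\in\{2,3,\ldots\}$, but not to percolation, whose partition function is trivial. For the RCM, the Ornstein--Zernike equation and its expansions \cite{LZ17,JKM23} relate $P_\ph$ to $\ph$ in the subcritical regime, and give $P_\ph=\ph+O(t)$ at low intensity. We know of no earlier uniqueness, stability or existence theorem for the inverse problem.

Our substitute for the pressure is the number of clusters per vertex, as a function of the couplings $-\log(1-\ph)$. Convexity properties of this quantity in a single parameter appear in \cite{AKN87} and, for the RCM, in \cite{CL24}. On a finite graph, convexity in all couplings jointly is a special case of a result of Dughmi, Roughgarden and Yan on matroids \cite[Section 4.3]{DRY11}; a related property is used in \cite{Sal16}. As there, we write the Hessian as a mean square. The analogous positivity of $P_\ph$ itself goes back to \cite{AN84}, and the use of isolated points to keep such a mean square away from zero is taken from \cite[Section 2]{LZ17}. What we add is a quantitative monotonicity inequality in infinite volume (Proposition \ref{pmono}) and the solution of the inverse problem based on it.

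\section{Uniqueness and stability}\label{secuni}

Throughout this section $\eta$ is a stationary simple point process on $\R^d$ with intensity $t\in(0,\infty)$, whose points $x$ carry marks $\zeta_x$ in a Borel space $\M$. We write $\P^0$ and $\E^0$ for its Palm probability and expectation; see the Appendix. The {\em type} of a pair of distinct points is $[x,y]:=(y-x,\zeta_x,\zeta_y)\in\T:=\R^d\times\M^2$. We assume that the measure
\begin{align*}
\alpha(B):=\E^0\sum_{x\in\eta\setminus\{0\}}\I\{[0,x]\in B\}
\end{align*}
on $\T$ is $\sigma$-finite. Null sets and the norms $\|\cdot\|_p$ refer to $\alpha$.

A {\em connection function} is a measurable $\ph\colon\T\to[0,1]$ with $\ph(z,\zeta,\zeta')=\ph(-z,\zeta',\zeta)$ and finite {\em mean degree} $m_\ph:=\int\ph\,d\alpha$. Given $\eta$, the graph $\cG_\ph$ joins $x,y\in\eta$ with probability $\ph[x,y]$, independently for different pairs. Let $\tau_\ph(x,y)$ be the conditional probability, given $\eta$, that $x$ and $y$ lie in the same cluster, and let
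\begin{align*}
\iota_\ph(x,y):=\prod_{z\in\eta\setminus\{x,y\}}(1-\ph[x,z])(1-\ph[y,z])
\end{align*}
be the conditional probability that neither of them is adjacent to a third point. The {\em pair connectedness function} $P_\ph\colon\T\to[0,1]$ is the Palm average \eqref{average} of $\tau_\ph$. The Palm average of $\iota_\ph$ is denoted by $I_\ph$. It decreases with $\ph$, and
\begin{align}\label{sandwich}
(1-\ph)I_\ph\le 1-P_\ph\le 1-\ph\quad\text{a.e.}
\end{align}

For a function $\ph$ with values in $[0,1]$ we put $J_\ph:=-\log(1-\ph)\in[0,\infty]$. Distances will be measured by
\begin{align*}
\delta(a,b):=(b-a)\log\frac{1-a}{1-b},\qquad D(\ph,\psi):=\int\delta(\ph,\psi)\,d\alpha,
\end{align*}
where $\delta(1,1):=0$ and $\delta(a,1):=\delta(1,a):=\infty$ for $a<1$. Note that $\delta(a,b)\ge(a-b)^2$, and that $\delta(a,b)$ grows when the interval between $a$ and $b$ is enlarged. Finally, for two connection functions let
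\begin{align*}
S=S(\ph,\psi):=\{(\psi-\ph)(P_\psi-P_\ph)>0\}\subset\{\ph\ne\psi\}.
\end{align*}

\begin{theorem}\label{tunique}
Let $\ph,\psi$ be connection functions with $\int(J_\ph+J_\psi)\,d\alpha<\infty$. If $\alpha(S)=0$, and in particular if $P_\ph=P_\psi$ a.e.\ on $\{\ph\ne\psi\}$, then $\ph=\psi$ a.e.
\end{theorem}

\begin{theorem}\label{tstable}
Let $\ph,\psi$ be connection functions such that $I_{\ph\vee\psi}\ge c$ a.e.\ for some $c\in(0,1]$. Then
\begin{align}\label{stable}
\|\ph-\psi\|_2^2\le D(\ph,\psi)\le c^{-2}\int_S\delta(P_\ph,P_\psi)\,d\alpha .
\end{align}
If in addition $\ph,\psi\le1-\varepsilon$ for some $\varepsilon>0$, then
\begin{align}\label{stable2}
\|\ph-\psi\|_2\le(c\varepsilon)^{-1}\|(P_\ph-P_\psi)\I_S\|_2 .
\end{align}
\end{theorem}

\begin{remark}\rm
If $\eta$ is a uniformly shifted copy of $\Z^d$, then $\alpha$ is counting measure on $\Z^d\setminus\{0\}$ and $P_\ph$ is the usual two-point function. Theorem \ref{tunique} then applies to all summable $\ph,\psi<1$, and Theorem \ref{tstable} holds with $c=\exp(-2\sum_xJ_{\ph\vee\psi}(x))$. Other periodic graphs are obtained by marking each vertex with its orbit. When the edges of the graph are known, it suffices to know the two-point function on those edges. Some hypothesis is needed: if $\ph=1$ on the nearest neighbours in $\Z^d$, then $P_\ph\equiv1$ whatever the other values of $\ph$.
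\end{remark}

The proofs rest on a computation for finite graphs. Let $V$ be a finite set and $E$ the set of its two-element subsets. For $p\in[0,1]^E$ let $\omega\subset E$ contain each $e$ independently with probability $p_e$. We write $k(p)$ for the expected number of clusters of $(V,\omega)$, $\tau_e(p)$ for the probability that the endpoints of $e$ are connected, and $\iota_e(p)$ for the probability that no edge of $\omega\setminus\{e\}$ meets $e$.

\begin{lemma}\label{lfinite}
Let $p,p'\in[0,1]^E$ and $v\in\R^E$ satisfy $1-p'_e=(1-p_e)\exp(-v_e)$. Put $p_e(s):=1-(1-p_e)\exp(-sv_e)$. Then $s\mapsto k(p(s))$ is convex on $[0,1]$, and
\begin{align}
k(p')&\ge k(p)-\sum_e v_e(1-\tau_e(p)),\label{fin1}\\
\sum_e v_e(\tau_e(p')-\tau_e(p))&\ge\sum_e\iota_e(p\vee p')\,v_e(p'_e-p_e).\label{fin2}
\end{align}
\end{lemma}
\emph{Proof:} Each $p_e(s)$ lies between $p_e$ and $p'_e$ and has derivative $v_e(1-p_e(s))$. Let $\E_s$ refer to $p(s)$. For any function $h$ of $\omega$, Russo's formula gives
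\begin{align}\label{russo}
\frac{d}{ds}\E_sh(\omega)=\sum_ev_e\,\E_s[h(\omega\cup\{e\})-h(\omega)],
\end{align}
because the difference vanishes when $e\in\omega$. Adding $e$ lowers the number of clusters by one if its endpoints are not connected, and leaves it unchanged otherwise. Hence $g(s):=k(p(s))$ satisfies
\begin{align*}
g'(s)=-\sum_ev_e\big(1-\tau_e(p(s))\big).
\end{align*}
If the endpoints of $e$ are not connected, then adding $f$ connects them precisely when $e$ and $f$ join the same two clusters. A second application of \eqref{russo} thus yields
\begin{align}\label{square}
g''(s)=\E_s\sum_{\{C,C'\}}\bigg(\sum_{x\in C,\,y\in C'}v_{\{x,y\}}\bigg)^2,
\end{align}
where the outer sum runs over unordered pairs of distinct clusters. This proves convexity and \eqref{fin1}. Keeping in \eqref{square} only the pairs of one-point clusters, we get
\begin{align*}
g''(s)\ge\sum_e\iota_e(p\vee p')\,v_e^2(1-p_e(s)).
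\end{align*}
Integration over $[0,1]$ gives \eqref{fin2}.\qed

\bigskip
To pass to infinite volume we use the {\em number of clusters per vertex}
\begin{align*}
\kappa(\ph):=\E^0|C(0)|^{-1}\in[0,1],
\end{align*}
where $C(0)$ is the cluster of the origin in $\cG_\ph$ and $1/\infty:=0$.

\begin{proposition}\label{pmono}
Let $\ph,\psi$ be connection functions.
\begin{enumerate}
\item[{\rm(i)}] We have $|\kappa(\ph)-\kappa(\psi)|\le\frac12\|\ph-\psi\|_1$.
\item[{\rm(ii)}] If $\{\ph=1\}=\{\psi=1\}$, $s\in(0,1)$ and $J_\chi=(1-s)J_\ph+sJ_\psi$, then $\kappa(\chi)\le(1-s)\kappa(\ph)+s\kappa(\psi)$.
\item[{\rm(iii)}] Suppose that $D(\ph,\psi)<\infty$. Let $v:=J_\psi-J_\ph$ on $\{\ph\vee\psi<1\}$ and $v:=0$ elsewhere. Then $v(1-\ph\wedge\psi)$ is integrable, and
\begin{align}
\kappa(\psi)&\ge\kappa(\ph)-\frac12\int v(1-P_\ph)\,d\alpha,\label{subgrad}\\
\int v(P_\psi-P_\ph)\,d\alpha&\ge\int I_{\ph\vee\psi}\,\delta(\ph,\psi)\,d\alpha.\label{mono}
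\end{align}
\end{enumerate}
\end{proposition}
\emph{Proof:} Let $W_n:=[-n,n]^d$. We condition on $\eta$, take $V=\eta\cap W_n$, $p_{\{x,y\}}=\ph[x,y]$ and $p'_{\{x,y\}}=\psi[x,y]$, and afterwards take expectations and divide by $t(2n)^d$. The number of clusters is the sum, over all vertices, of the reciprocal cluster size. As a box increases to $\R^d$, the cluster of a point within the box increases to its full cluster. By Lemma \ref{lbox} the normalized expectation of $k(p)$ therefore tends to $\kappa(\ph)$. Now (i) follows from $|\partial k/\partial p_e|\le1$, and (ii) from the convexity in Lemma \ref{lfinite}. The factor $1/2$ arises because $E$ consists of unordered pairs.

In (iii) the sets $\{\ph=1\}$ and $\{\psi=1\}$ differ by a null set, in which almost surely no pair has its type. So Lemma \ref{lfinite} applies with $v_{\{x,y\}}=v[x,y]$. For $0<b\le a$ we have $a\log(a/b)\le(a-b)\log(a/b)+(a-b)$, whence
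\begin{align}\label{dom}
|v|(1-\ph\wedge\psi)\le\delta(\ph,\psi)+|\ph-\psi|\quad\text{a.e.}
\end{align}
The right-hand side is integrable. The probability that $x$ and $y$ are not connected within a box is at most $1-\ph[x,y]$, and it decreases to $1-\tau_\ph(x,y)$ as the box increases to $\R^d$. The same holds for $\psi$. Hence \eqref{dom} allows us to apply Lemma \ref{lbox} to \eqref{fin1} and to the left-hand side of \eqref{fin2}. On the right-hand side of \eqref{fin2} we have $\iota_{\{x,y\}}(p\vee p')\ge\iota_{\ph\vee\psi}(x,y)$, and the remaining factor is $\delta(\ph,\psi)[x,y]\ge0$. One more use of Lemma \ref{lbox} completes the proof.\qed

\bigskip
No information about infinite clusters has entered this argument. It is also useful to know that $\ph$ and $\psi$ cannot be far apart outside $S$.

\begin{lemma}\label{lsign}
If $I_{\ph\vee\psi}\ge c>0$ a.e., then $\delta(\ph,\psi)\le|\ph-\psi|\log(1/c)$ a.e.\ outside $S$.
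\end{lemma}
\emph{Proof:} By symmetry we may consider a point with $\ph<\psi$ and $P_\psi\le P_\ph$. There \eqref{sandwich} gives $c(1-\ph)\le1-P_\ph\le1-P_\psi\le1-\psi$. Hence $\psi<1$ and $0<J_\psi-J_\ph\le\log(1/c)$.\qed

\bigskip
\emph{Proof of Theorem \ref{tunique}:} We have $D(\ph,\psi)\le\int(J_\ph+J_\psi)\,d\alpha<\infty$. Moreover, $\sum_zJ_{\ph\vee\psi}[0,z]$ has finite Palm expectation. So $\P^0$-a.s.\ the sum $\sum_zJ_{\ph\vee\psi}[x,z]$ is finite for all $x\in\eta$; see the Appendix. It follows that $\iota_{\ph\vee\psi}>0$ for all pairs, and hence $I_{\ph\vee\psi}>0$ a.e. Since $v$ has the sign of $\psi-\ph$ and $\alpha(S)=0$, the left-hand side of \eqref{mono} is not positive. Therefore $\delta(\ph,\psi)=0$ a.e.\qed

\bigskip
\emph{Proof of Theorem \ref{tstable}:} For \eqref{stable} we may assume that the right-hand side is finite. Write
$$
a:=1-\ph,\quad b:=1-\psi,\quad A:=1-P_\ph,\quad B:=1-P_\psi .
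$$
By \eqref{sandwich}, $ca\le A\le a$ and $cb\le B\le b$. On $S$ we have $A\ne B$, so finiteness of $\delta(P_\ph,P_\psi)$ makes all four numbers positive a.e.\ on $S$. There we put $v:=\log(a/b)$ and $w:=\log(A/B)$. In terms of the logarithmic mean $L(a,b):=\int_0^1a^{1-s}b^s\,ds$,
\begin{align*}
\delta(\ph,\psi)=v^2L(a,b),\qquad\delta(P_\ph,P_\psi)=w^2L(A,B),\qquad P_\psi-P_\ph=wL(A,B).
\end{align*}
Furthermore $cL(a,b)\le L(A,B)\le L(a,b)\le1$ and $|v-w|\le\log(1/c)$.

We first check that $D(\ph,\psi)<\infty$. Outside $S$ the integrand is controlled by Lemma \ref{lsign}. On $\{\ph\vee\psi\le1/2\}$ it is at most $|\ph-\psi|$. The remaining set $S\cap\{\ph\vee\psi>1/2\}$ has finite measure, and on it
$$
\delta(\ph,\psi)\le2c^{-1}\delta(P_\ph,P_\psi)+2(\log c)^2 .
$$
Thus \eqref{mono} is available. Its left integrand is not positive outside $S$, so that
\begin{align}\label{key}
cD(\ph,\psi)\le\int_Sv(P_\psi-P_\ph)\,d\alpha .
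\end{align}
Since $L(A,B)\le L(a,b)$, the integrand is at most $\delta(\ph,\psi)^{1/2}\delta(P_\ph,P_\psi)^{1/2}$. The Cauchy--Schwarz inequality gives \eqref{stable}.

If $\ph,\psi\le1-\varepsilon$, then $|v|\le|\ph-\psi|/\varepsilon$. So $D(\ph,\psi)<\infty$ and \eqref{key} holds. Since $D(\ph,\psi)\ge\|\ph-\psi\|_2^2$, the Cauchy--Schwarz inequality now gives \eqref{stable2}.\qed

\section{The Poisson driven model}\label{secpoisson}

In this section and the next, $\eta$ is an unmarked Poisson process of intensity $t>0$. By the Mecke equation \cite[Theorem 4.4]{LP17} we have $\alpha(dx)=t\,dx$, and $P_\ph$ is given by \eqref{pair}. The connection functions are the even integrable functions $\R^d\to[0,1]$, and $m_\ph=t\int\ph\,dx$. The generating functional of $\eta$ shows that
\begin{align}\label{iso}
I_\ph(x)=\exp\bigg(-t\int\big[1-(1-\ph(y))(1-\ph(y-x))\big]\,dy\bigg)\ge e^{-2m_\ph}.
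\end{align}
Theorem \ref{tstable} therefore applies to every pair of connection functions, including those which take the value $1$. This proves \eqref{lip} and the following result.

\begin{theorem}\label{tpoisson}
Any two connection functions satisfy
\begin{align*}
\|\ph-\psi\|_2^2\le D(\ph,\psi)\le\exp(4m_{\ph\vee\psi})\int_S\delta(P_\ph,P_\psi)\,d\alpha .
\end{align*}
In particular, $P_\ph=P_\psi$ a.e.\ implies $\ph=\psi$ a.e.
\end{theorem}

For the existence problem we need three further properties of $P_\ph$. The last one relies on the theorem of Chebunin and Last \cite{CL24} that a stationary RCM with integrable connection function has almost surely at most one infinite cluster, provided it is irreducible, that is $P_\ph>0$ a.e.

\begin{lemma}\label{lprop}
Let $\ph$ be a connection function.
\begin{enumerate}
\item[{\rm(i)}] We have $P_\ph\le\ph+t\,\ph*P_\ph$.
\item[{\rm(ii)}] If $m_\ph>0$, then $P_\ph>0$ on $\R^d\setminus\{0\}$.
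\item[{\rm(iii)}] If connection functions $\ph_n$ increase or decrease to $\ph$, then $P_{\ph_n}\to P_\ph$ a.e.
\end{enumerate}
\end{lemma}
\emph{Proof:} If $0$ and $x$ are connected but not adjacent, then some $y\in\eta$ is adjacent to $0$ and connected to $x$ by a path avoiding $0$. By the Mecke equation the expected number of such $y$ is $t(\ph*P_\ph)(x)$. This gives (i).

The function $\ph*\ph$ is continuous, and positive at the origin if $m_\ph>0$. Hence for each $x$ the convolution power $\ph^{*2n}(x)$ is positive for some $n$. As $t^{2n-1}\ph^{*2n}(x)$ is the expected number of self-avoiding paths of length $2n$ from $0$ to $x$, we obtain (ii).

For (iii) we construct all graphs on $\eta\cup\{0,x\}$ from the same independent uniform edge labels. Almost surely each edge then has the same state in $\cG_{\ph_n}$ as in $\cG_\ph$ for large $n$. In the increasing case the assertion follows since paths are finite. In the decreasing case note that $\cG_{\ph_1}$ has finite degrees. If the cluster of $0$ or of $x$ in $\cG_\ph$ is finite, then it is also a cluster of $\cG_{\ph_n}$ for large $n$. Consequently $\lim_nP_{\ph_n}(x)-P_\ph(x)$ is at most the probability that $0$ and $x$ lie in distinct infinite clusters of $\cG_\ph$. By the Mecke equation this probability vanishes for a.e.\ $x$. Indeed, if $m_\ph=0$ there are no infinite clusters, and otherwise there is at most one, by (ii) and \cite{CL24}.\qed

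\section{Existence and reconstruction}\label{secexist}

A {\em target} is an even measurable function $F\colon\R^d\to[0,1]$ such that $\alpha(F>\varepsilon)<\infty$ for all $\varepsilon>0$. It need not be integrable. By Lemma \ref{lprop} (ii), a non-zero target with bounded support is never a pair connectedness function. So the inequality in \eqref{compl} cannot be replaced by equality in general.

\begin{theorem}\label{texist}
For every $t>0$ and every target $F$ there is a connection function $\ph=\ph_F$, unique up to null sets, which solves \eqref{compl}. It satisfies $\ph_F\le F$ and
\begin{align}\label{apriori}
\int_{\{F<1\}}J_{\ph_F}(1-F)\,d\alpha\le2 .
\end{align}
For any two targets $F,G$ we have
\begin{align}\label{targets}
D(\ph_F,\ph_G)\le\exp(4m_{\ph_F\vee\ph_G})\,D(F,G).
\end{align}
The target $F$ is a pair connectedness function if and only if $P_{\ph_F}=F$ a.e.
\end{theorem}
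\emph{Proof:} Suppose that $\ph$ and $\psi$ solve \eqref{compl} for $F$ and $G$, respectively. At almost every point of $S$ with $\ph<\psi$ we have $F\le P_\ph<P_\psi=G$, and symmetrically where $\psi<\ph$. Thus $\delta(P_\ph,P_\psi)\le\delta(F,G)$ a.e.\ on $S$, and Theorem \ref{tpoisson} gives both \eqref{targets} and uniqueness. The last assertion follows from uniqueness, since $P_\psi=F$ implies that $\psi$ solves \eqref{compl}.

For existence, let $\cK$ be the set of connection functions with $\I\{F=1\}\le\psi\le F$. We minimize
\begin{align*}
H(\psi):=\kappa(\psi)+\frac12\int_{\{F<1\}}J_\psi(1-F)\,d\alpha,\quad\psi\in\cK .
\end{align*}
The integrand is at most $J_F(1-F)\le1$, and at most $2\psi$ on $\{F\le1/2\}$, so $H$ is finite. By Proposition \ref{pmono} (ii), $H$ is a convex function of the restriction of $J_\psi$ to $\{F<1\}$. Moreover,
\begin{align}\label{coercive}
m_\psi\le\alpha(F>1/2)+4H(\psi),\quad\psi\in\cK .
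\end{align}

Let $(\ph_n)$ be a minimizing sequence. Choose a finite measure $\mu$ on $\{F<1\}$, equivalent to Lebesgue measure on this set, with $\int J_F^2\,d\mu<\infty$. Then $(J_{\ph_n})$ is bounded in $L^2(\mu)$. By weak compactness and Mazur's lemma, suitable convex combinations of its tails converge in $L^2(\mu)$, and along a subsequence almost everywhere. By convexity they still form a minimizing sequence. We may thus assume that $\ph_n\to\ph$ a.e. By \eqref{coercive} we have $m:=\sup_nm_{\ph_n}<\infty$, and Fatou's lemma shows that $\ph\in\cK$, after a change on a null set.

For $\varepsilon\in(0,1/2]$ let $A_\varepsilon:=\{F>\varepsilon\}$. Off this set $J_\psi(1-F)\ge(1-\varepsilon)\psi$. Hence Proposition \ref{pmono} (i) gives
\begin{align*}
H(\psi)\ge H(\psi\I_{A_\varepsilon})-\frac{\varepsilon}{2}\,m_\psi,\quad\psi\in\cK .
\end{align*}
Since $\alpha(A_\varepsilon)<\infty$, dominated convergence and Proposition \ref{pmono} (i) yield $H(\ph_n\I_{A_\varepsilon})\to H(\ph\I_{A_\varepsilon})$. Therefore $\inf_{\cK}H\ge H(\ph\I_{A_\varepsilon})-\varepsilon m/2$. As $\varepsilon\downarrow0$ we have $\ph\I_{A_\varepsilon}\uparrow\ph$, and the right-hand side tends to $H(\ph)$. So $\ph$ is a minimizer. In particular $H(\ph)\le H(\I\{F=1\})\le1$, which is \eqref{apriori}.

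It remains to verify \eqref{compl}. Let $r>0$, $\sigma\in\{-1,1\}$, and let $B\subset\{F<1\}$ be a symmetric Borel set of finite measure on which $0\le J_\ph+\sigma r\le J_F$. For $s\in(0,r]$ define $\psi_s\in\cK$ by $J_{\psi_s}:=J_\ph+\sigma s\I_B$. Applying \eqref{subgrad} to the pair $(\psi_s,\ph)$, we obtain
\begin{align*}
0\ge H(\ph)-H(\psi_s)\ge\frac{\sigma s}{2}\int_B\big[(1-P_{\psi_s})-(1-F)\big]\,d\alpha .
\end{align*}
We divide by $s$ and let $s\downarrow0$. By Lemma \ref{lprop} (iii), $\sigma\int_B(P_\ph-F)\,d\alpha\ge0$. All functions involved are even, and $r$ and $B$ are arbitrary. Hence $\sigma=1$ gives $P_\ph\ge F$ a.e.\ on $\{\ph<F\}$, while $\sigma=-1$ gives $P_\ph\le F$ a.e.\ on $\{\ph>0,F<1\}$. On $\{\ph=F\}$ we have $P_\ph\ge\ph=F$, and on $\{F=1\}$ trivially $P_\ph\le F$. This proves \eqref{compl}.\qed

\bigskip
A maximum principle turns Theorem \ref{texist} into a realizability result.

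\begin{corollary}\label{creal}
Let $F\colon\R^d\to[0,1]$ be even and measurable with $t\int F\,dx<1$ and $t\,F*F\le F$. Then $F=P_\ph$ a.e.\ for exactly one connection function $\ph$.
\end{corollary}
\emph{Proof:} Let $\ph:=\ph_F$ and $u:=P_\ph-F$. Then $0\le u\le1$, and $u=0$ on $\{\ph>0\}$. On $\{\ph=0\}$, Lemma \ref{lprop} (i) and $\ph\le F$ give
$$
P_\ph\le t\,F*P_\ph=t\,F*F+t\,F*u\le F+\|u\|_\infty\,t\int F\,dx .
$$
All these relations hold a.e. It follows that $\|u\|_\infty=0$.\qed

\begin{remark}\rm
Suppose that an even measurable $F\le1$ lies between two positive multiples of $(1+|x|)^{-\beta}$, where $\beta>d$. Then $F*F\le CF$ for some $C$, so $F$ is a pair connectedness function at every sufficiently small intensity. In particular $P_\ph$ does not determine $t$. As in Henderson's theorem, the density has to be part of the data.
\end{remark}

In the supercritical phase $P_\ph$ does not vanish at infinity and is therefore not a target. We can still recover $\ph$ by observing $P_\ph$ in large windows.

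\begin{proposition}\label{pwindow}
Let $\ph$ be a connection function and $m:=m_\ph$. Let $W\supset\{\ph>1/2\}$ be a symmetric Borel set of finite measure, and let $\psi$ solve \eqref{compl} for $F:=P_\ph\I_W$. Then
\begin{align*}
\|\ph-\psi\|_2^2\le2\exp\big(2m+4e^{2m}\big)\int_{\R^d\setminus W}\ph\,d\alpha .
\end{align*}
\end{proposition}
\emph{Proof:} By \eqref{sandwich} and \eqref{iso} we have $1-F\ge e^{-2m}(1-\ph)$, so \eqref{apriori} gives $\int\psi(1-\ph)\,d\alpha\le2e^{2m}$. As $\ph\vee\psi\le\ph+\psi(1-\ph)$, we get $I_{\ph\vee\psi}\ge c:=\exp(-2m-4e^{2m})$.

By \eqref{compl}, almost everywhere on $W$ we have $P_\psi\ge P_\ph$, with equality where $\psi>\ph$. So $S\cap W$ is a null set. Outside $W$ we have $\psi=0$ and $J_\ph\le2\ph$. Together with Lemma \ref{lsign} this shows that $D(\ph,\psi)<\infty$. Now \eqref{mono} gives $cD(\ph,\psi)\le\int_{\R^d\setminus W}J_\ph\,d\alpha$, and the assertion follows.\qed

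\bigskip
The solution can be computed by raising the coupling where the target is missed and lowering it where the target is exceeded. The proof is the standard one for projected iterations with a strongly monotone map.

\begin{proposition}\label{piter}
Let the target $F\le1-\varepsilon$ vanish outside a set $W$ of finite measure, where $\varepsilon>0$, and put $\gamma:=\varepsilon\exp(-2t\int F\,dx)$. Define $\ph_1:=0$ and
\begin{align*}
J_{\ph_{n+1}}:=\min\Big\{J_F,\ \max\Big\{0,\ J_{\ph_n}+\frac{F-P_{\ph_n}}{\gamma n}\Big\}\Big\},\quad n\in\N .
\end{align*}
Then $\|J_{\ph_{n+1}}-J_{\ph_F}\|_2^2\le\alpha(W)/(\gamma^2n)$ for all $n\in\N$.
\end{proposition}
\emph{Proof:} Let $v_n:=J_{\ph_n}-J_{\ph_F}$, which vanishes outside $W$, and $a_n:=\|v_n\|_2^2$. Since $\ph_n,\ph_F\le F$, we have $\delta(\ph_n,\ph_F)\ge\varepsilon v_n^2$. So \eqref{mono} and \eqref{iso} give $\int v_n(P_{\ph_n}-P_{\ph_F})\,d\alpha\ge\gamma a_n$. By \eqref{compl}, $v_n(P_{\ph_F}-F)\ge0$ a.e. Truncation to $[0,J_F]$ does not increase the distance from $J_{\ph_F}$, and $|F-P_{\ph_n}|\le1$. Hence
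\begin{align*}
a_{n+1}\le\Big(1-\frac2n\Big)a_n+\frac{b}{n^2},\qquad b:=\alpha(W)/\gamma^2 .
\end{align*}
This gives $a_2\le b$, and $a_{n+1}\le b/n$ by induction.\qed

\section{The random-cluster model}\label{secfk}

Let $V$ and $E$ be as in Section \ref{secuni}. For $q>0$ and $J\in[0,\infty)^E$ the {\em random-cluster measure} gives $\omega\subset E$ a probability proportional to
$$
q^{K(\omega)}\prod_{e\in\omega}(\exp(J_e)-1),
$$
where $K(\omega)$ is the number of clusters. Let $\tau^q_e(J)$ be the probability that the endpoints of $e$ are connected.

For $q\ge1$ this measure increases stochastically with $J$ and is dominated by independent percolation with $p_e=1-\exp(-J_e)$; see \cite[Chapter 3]{Gri06}. Thus, for an even summable $J\colon\Z^d\setminus\{0\}\to[0,\infty)$, the probability that $0$ and $x$ are connected in the model on a finite $V\subset\Z^d$ with couplings $J(z-y)$ increases to a limit $\tau^q_x(J)$ as $V\uparrow\Z^d$. This is the two-point function with free boundary conditions.

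\begin{theorem}\label{tfk}
Let $J,J'$ be two families of couplings such that $\tau^q(J)$ and $\tau^q(J')$ agree wherever $J\ne J'$. Then $J=J'$ in each of the following cases:
\begin{enumerate}
\item[{\rm(i)}] $V$ is finite and $q>0$;
\item[{\rm(ii)}] $J,J'$ are even and summable on $\Z^d\setminus\{0\}$, and $q\ge1$.
\end{enumerate}
\end{theorem}

For $q=1$ this is contained in \eqref{fin2} and Theorem \ref{tunique}, so let $q\ne1$. It helps to work with an arbitrary finite family $(u_e)_{e\in E'}$ of vectors. For $\omega\subset E'$ let $\langle\omega\rangle$ be the span of the $u_e$, $e\in\omega$, and $r(\omega)$ its dimension. Put
\begin{align*}
Z(J):=\sum_{\omega\subset E'}q^{-r(\omega)}\prod_{e\in\omega}(\exp(J_e)-1),\quad J\in[0,\infty)^{E'}.
\end{align*}
Let $\P_J$ be the associated probability measure and $\rho_e(J):=\P_J(u_e\in\langle\omega\rangle)$. Write $e\sim f$ if $\langle\omega\cup\{e\}\rangle=\langle\omega\cup\{f\}\rangle\ne\langle\omega\rangle$. If $E'=E$ and $u_{\{x,y\}}=\pm(\I_{\{x\}}-\I_{\{y\}})\in\R^V$, then $r=|V|-K$. In that case $\P_J$ is the random-cluster measure, $\rho_e=\tau^q_e$, and $e\sim f$ means that $e$ and $f$ join the same two distinct clusters.

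For $q<1$ we use a theorem of Br\"and\'en and Huh \cite[Theorems 2.30 and 4.10]{BH20}: for the rank function $r$ of any matroid, the polynomial $w\mapsto\sum_\omega q^{-r(\omega)}\prod_{e\in\omega}w_e$ is log-concave on the positive orthant.

\begin{lemma}\label{lfk}
The matrix $M(J):=(\partial\rho_e/\partial J_f)_{e,f\in E'}$ is symmetric and positive semi-definite for all $J\in[0,\infty)^{E'}$. For $q>1$ it dominates the matrix $(q^{-1}\P_J(e\sim f))_{e,f}$ as a quadratic form.
\end{lemma}
\emph{Proof:} We can write $Z(J)=\exp(\sum_eJ_e)\,\E q^{-r(\omega)}$, where the expectation refers to independent percolation with $p_e=1-\exp(-J_e)$. By \eqref{russo}, differentiation with respect to $J_e$ amounts to replacing $\omega$ by $\omega\cup\{e\}$ inside this expectation. Let $X_e:=q^{r(\omega)-r(\omega\cup\{e\})}\in\{1,q^{-1}\}$. Then
$$
q^{r(\omega)-r(\omega\cup\{e,f\})}=X_eX_f+(q-1)q^{-2}\I\{e\sim f\},
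$$
and therefore
\begin{align*}
\partial_e\log Z&=\E_JX_e=q^{-1}+(1-q^{-1})\rho_e,\\
\partial_e\partial_f\log Z&=\operatorname{Cov}_J(X_e,X_f)+(q-1)q^{-2}\,\P_J(e\sim f).
\end{align*}
So $M$ is $q/(q-1)$ times the Hessian of $\log Z$. Since $\sim$ is an equivalence relation on $\{e:u_e\notin\langle\omega\rangle\}$, the matrix $(\I\{e\sim f\})$ is positive semi-definite. This settles the case $q>1$.

For $q<1$ we replace each $u_e$ by $N$ copies, each of weight $J_e/N$, and apply \cite{BH20}. This shows that $\sum_\omega q^{-r(\omega)}\prod_{e\in\omega}((1+J_e/N)^N-1)$ is log-concave in $J$. Letting $N\to\infty$, we see that $\log Z$ is concave. As $q/(q-1)<0$, the matrix $M$ is positive semi-definite in the open orthant, and by continuity on its closure.\qed

\bigskip
\emph{Proof of Theorem \ref{tfk}:} Let $v:=J'-J$ and $J(s):=J+sv$. For finite $V$,
\begin{align}\label{fkint}
\sum_ev_e\big(\tau^q_e(J')-\tau^q_e(J)\big)=\int_0^1v^\top M(J(s))\,v\,ds .
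\end{align}
In case (i) the left-hand side vanishes, so $v^\top M(J(s))v=0$ for all $s\in[0,1]$.

Fix a partition $\pi$ of $V$, and let $U$ be the span of the vectors $u_{\{x,y\}}$ with $x,y$ in a common block. Choose $u_g\in U$ outside the finitely many proper subspaces of $U$ of the form $U\cap\langle\omega\rangle$, $\omega\subset E$. Add $g$ to $E$, with $J_g=v_g=0$. This changes neither the measures $\P_{J(s)}$ nor the value of $v^\top Mv$. The enlarged matrix is positive semi-definite by Lemma \ref{lfk}, so $M(J(s))v=0$. The $g$-th coordinate of this equation says that $\rho_g(J(s))$ is constant. By the choice of $u_g$, this is the probability that each block of $\pi$ is contained in a cluster. Since $\pi$ is arbitrary, M\"obius inversion shows that the partition into clusters has the same law under $J$ and $J'$. But the probability that $e$ is the only cluster with more than one point, divided by the probability that there is no such cluster, equals $(\exp(J_e)-1)/q$. Hence $J=J'$.

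In case (ii) we bound the right-hand side of \eqref{fkint} from below by Lemma \ref{lfk}, keeping only pairs of one-point clusters. The event that both endpoints of $e$ are isolated is decreasing, so it is at least as likely as under independent percolation. We thus obtain \eqref{fin2} for $\tau^q$, with an extra factor $q^{-1}$ on the right. Since $v$ is summable, Lemma \ref{lbox} gives
\begin{align*}
\sum_xv(x)\big(\tau^q_x(J')-\tau^q_x(J)\big)\ge\frac cq\sum_xv(x)\big(e^{-J(x)}-e^{-J'(x)}\big),
\end{align*}
where $c:=\exp(-2\sum_xJ(x)\vee J'(x))>0$. The left-hand side is zero, and so $v=0$.\qed

\section{Appendix: Palm averages}

Let $\eta$ be as in Section \ref{secuni}, and let $\eta-x$ denote the configuration shifted by $-x$, with unchanged marks. The Palm probability $\P^0$ is characterized by the refined Campbell formula
\begin{align}\label{campbell}
\E\sum_{x\in\eta}f(x,\eta-x)=t\int\E^0f(x,\eta)\,dx
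\end{align}
for measurable $f\ge0$; see \cite[Chapter 9]{LP17}. If a property of the origin holds $\P^0$-a.s., then by \eqref{campbell} it holds $\P$-a.s.\ at all points of $\eta$. The latter event is shift invariant, so by \eqref{campbell} again it also has $\P^0$-probability one.

Let $h(\eta,x,y)\in[0,1]$ be measurable and invariant under joint shifts of its arguments. The measure $B\mapsto\E^0\sum_{x\ne0}\I\{[0,x]\in B\}h(\eta,0,x)$ is bounded by $\alpha$. Its density $\bar h\colon\T\to[0,1]$ is the {\em Palm average} of $h$. Thus
\begin{align}\label{average}
\E^0\sum_{x\in\eta\setminus\{0\}}g[0,x]\,h(\eta,0,x)=\int g\bar h\,d\alpha
\end{align}
whenever $g\bar h$ is integrable or $g\ge0$. We have used the following elementary limit theorem, in which $W$ ranges over cubes and $W_n=[-n,n]^d$.

\begin{lemma}\label{lbox}
Let $h(\eta,W,x,y)$, defined for distinct $x,y\in\eta\cap W$, be measurable and invariant under joint shifts. Assume that $|h(\eta,W,x,y)|\le g[x,y]$ for some $\alpha$-integrable $g$, and that $h(\eta,W,x,y)\to h(\eta,x,y)$ along every sequence of cubes increasing to $\R^d$. Then
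\begin{align*}
\lim_{n\to\infty}\frac1{t(2n)^d}\,\E\sum_{x,y\in\eta\cap W_n,\ x\ne y}h(\eta,W_n,x,y)=\E^0\sum_{y\in\eta\setminus\{0\}}h(\eta,0,y).
\end{align*}
The analogous statement holds for sums over single points of a bounded function $h(\eta,W,x)$.
\end{lemma}
\emph{Proof:} By \eqref{campbell} and the substitution $x=nu$, the expression under the limit equals
\begin{align*}
2^{-d}\int_{W_1}\E^0\sum_{y\in\eta\setminus\{0\}}\I\{y\in n(W_1-u)\}\,h\big(\eta,n(W_1-u),0,y\big)\,du .
\end{align*}
For $u$ in the interior of $W_1$ the cubes $n(W_1-u)$ increase to $\R^d$. The assertion follows by dominated convergence, and the proof for single points is the same.\qed

\end{document}
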